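\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\FFF}{\mathcal F}
\newcommand{\HHH}{\mathcal H}
\newcommand{\LLL}{\mathcal L}
\newcommand{\SSS}{\mathcal S}
\newcommand{\WWW}{\mathcal W}
\newcommand{\XXX}{\mathcal X}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\imag}{\mathbf i}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vdim}{vdim}
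\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ob}{Ob}

\title[The boundary of the moduli of twisted holomorphic maps]
{The boundary of the moduli space of twisted holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera and Tian proved that twisted holomorphic maps of bounded
energy to a compact Hamiltonian $S^1$-manifold subconverge, as the curve
degenerates, to nodal maps with chains of gradient lines at the nodes. We
prove a sharp form of this theorem. Limits of smooth maps satisfy a further
condition, which we call coherence: for instance, all chains over one node of
the stabilized curve run in the same direction. Once the lengths of the chains
are recorded, the coherent maps of bounded energy form a compact metrizable
space.

Conversely, every coherent map has a Kuranishi neighbourhood of the expected
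dimension, which is a topological manifold with boundary, and the smooth maps
are the zeros in its interior. Hence an unobstructed map is a limit of smooth
ones exactly when it is coherent, and the same is true of all maps if the
equations may be perturbed. Nothing is assumed about the fixed points or the
transversality of the gradient flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a compact symplectic manifold with an effective action of $S^1$
generated by a Hamiltonian $H$, and with an invariant compatible almost
complex structure. A twisted holomorphic map, or symplectic vortex
\cite{M,CGS}, is given by a marked curve $C$, a circle bundle $P$ on the
complement of the marked points, a connection $A$ and a section $\phi$ of
$P\times_{S^1}X$, such that
\begin{equation}\label{eq:main}
\dbar_A\phi=0,\qquad F_A+H(\phi)\,\nu=0 .
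\end{equation}
Here $\nu$ is the area form induced by a fixed metric on the universal curve
over $\oM_{g,n}$. The energy $\|d_A\phi\|^2_{L^2}+2\int H(\phi)^2\nu$, which
is the Yang--Mills--Higgs functional, is required to be finite.

When $C$ develops a node, the image of the neck need not shrink to an orbit.
It may converge to a chain of gradient lines of $H$. Mundet i Riera and Tian
built this into their notion of stable twisted holomorphic map (STHM), and
proved the following.

\begin{theorem}[{\cite[Theorem 9.1]{MT}}]\label{thm:MT}
Let $2g+n\geq 3$. A sequence of STHM's of genus $g$ with $n$ marked points and
bounded energy has a subsequence which converges to a STHM without loss of
energy.
\end{theorem}

Thus there are enough STHM's to compactify the moduli space. The theorem does
not say whether the limit is unique, which STHM's are limits of smooth maps,
or what the moduli space looks like near them. We address these three
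questions in the generality of Theorem \ref{thm:MT}.

\subsection{}
The set of STHM's has to be changed in two ways. Suppose that a neck has
conformal length $T$ and that the residue of $A$ on it differs by $l$ from its
limit. Then the section follows the gradient flow for a time $\ell=lT$. We
record the limit of $\ell$ in $[-\infty,\infty]$, even when the chain is
reduced to a fixed point, and call a STHM with these lengths a
{\bf measured map}.

The second change discards part of the STHM's. A node or marked point of the
stabilization $C^{\st}$ may be replaced in $C$ by a string of bubbles, with a
chain at each node of the string. We call such a string a strand. The
curvature is very small along a strand, so essentially one number $l$ governs
all its chains. We say that a measured map is {\bf coherent} if
\begin{itemize}
\item the lengths along each strand are all $\geq0$ or all $\leq 0$, and
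\item the lengths vanish at the nodes outside the strands, and along the
strands which end at a marked point with prescribed critical holonomy.
\end{itemize}

\subsection{}
Let $\oN$ be the space of isomorphism classes of coherent maps of genus $g$
with $n$ marked points, and let $\oN(E)$ be the subset of energy at most $E$.
We write $D_{\CCC}$ for the linearization of the equations which define the
stratum of a map $\CCC$, and call $\CCC$ regular if $D_\CCC$ is onto. A
virtual limit is a limit of solutions, on smooth curves, of small
perturbations of (\ref{eq:main}). Precise definitions are in Sections
\ref{s:def} and \ref{s:top}. This is our main result.

\begin{theorem}\label{thm:main}
Let $2g+n\geq3$.
\begin{enumerate}
\item Every sequence of measured maps of bounded energy has a convergent
subsequence. Limits are unique up to isomorphism, and the energy is
continuous.
\item The space $\oN(E)$ is compact and metrizable. Every limit of smooth maps
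is coherent.
\item Let $\CCC$ be any coherent map and $\Gamma$ its group of automorphisms.
There are a topological manifold with boundary $U$ with an action of $\Gamma$,
a continuous equivariant map $\mathfrak s:U\to\Coker D_\CCC$, and a
homeomorphism from $\mathfrak s^{-1}(0)/\Gamma$ onto a neighbourhood of $\CCC$
in $\oN$. The smooth maps correspond to the zeros in the interior of $U$, and
$\dim U-\dim\Coker D_\CCC-\dim\Gamma$ is the expected dimension
(\ref{eq:vdim}).
\item A measured map is a virtual limit if and only if it is coherent. A
regular measured map is a limit of smooth maps if and only if it is coherent.
\end{enumerate}
\end{theorem}

Every STHM can be given lengths, so (1) refines Theorem \ref{thm:MT}. Part (2)
produces a smaller set of limits, and (3) and (4) show that it is the right
one.

\subsection{}
Three examples illustrate the statement. Take $n=0$, and let $S^1$ rotate
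$S^2$, with $H$ the height.

First let $X=S^2$. Take two elliptic curves with trivial connections and
constant sections on the equator. Put between them a bubble of degree one
whose two nodes go to distinct points of a lower parallel, and join the
components by arcs of meridians. This is a STHM. Its two lengths have opposite
signs, so it is not a limit of smooth maps, nor even a virtual limit.

Next let $X=S^2$, and suppose that there are no bubbles and that every node
carries a nonconstant chain of finite length. Such a map is coherent, and it
is regular. Indeed, the generator $\XXX$ of the action gives on each component
a nonzero holomorphic section $\XXX(\phi)$ of a line bundle, so variations of
$A$ span the cokernel of $\dbar$. Complex gauge transformations then solve the
linearized vortex equation, because $d^*d+|\XXX(\phi)|^2$ is invertible. At
each node, varying the length and the gluing of $P$ corrects any mismatch. So
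all these maps are limits of smooth ones.

Finally, let $X=S^2\times S^2$, with the action on the first factor. Attach to
a constant solution of genus $g\geq2$ a sphere of degree one in the second
factor. The result is coherent. It is not a limit of smooth maps, since a
smooth curve of positive genus has no holomorphic map of degree one to $S^2$.
Thus regularity cannot be dropped from the last assertion of the theorem.

\subsection{}
The difficulty in (3) is that $l$ is an unknown of the problem, coupled to
$\phi$ by the vortex equation. In any neighbourhood of $\CCC$ a gradient line
can appear as a long neck, as a chain, or as a bubble. Moreover the linearized
equation on a neck has eigenvalues of size $l$, so there is no uniform
spectral gap.

We cut the necks into tubes with small image, and solve a boundary value
problem on each tube in a norm which measures the length of the image rather
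than its energy. In this norm the estimates do not depend on $T$ or $l$
(Theorem \ref{thm:tube}). Conservation of flux across the bubbles is solved
separately, and leaves one parameter $l$ for each strand. The resulting
relations $\ell_e=lT_e$ define a manifold with boundary, whose boundary
parametrizes the coherent degenerations.

\subsection{}
We use several ideas of \cite{MT}: gluing data, the balanced temporal gauge,
and the approximation of a neck by a gradient line. It is also observed there
that consecutive bubbles of small energy and noncritical holonomy flow in one
direction; coherence is the counterpart at critical holonomy. Theorem
\ref{thm:MT} was extended to bordered curves by Xu \cite{X}, and Song \cite{S}
studied the necks of general Yang--Mills--Higgs fields. For area forms with
cylindrical ends the limits are of another kind, see \cite{V,TX}. Local models
for vortices on a fixed principal curve are due to Gonz\'alez and Woodward
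\cite{GW}.

Gluing along gradient segments has been carried out for Floer's equation,
where the small parameter is prescribed, by Bourgeois and Oancea \cite{BO} and
by Oh and Zhu \cite{OZ1,OZ2}. The limit of $lT$ is the adiabatic length of
\cite{OZ2}. Gluing by matching boundary values is the method of
\cite{KM,RRS}.

\subsection{Hamiltonian Gromov--Witten invariants}
The aim announced in \cite{MT} is a virtual fundamental class on the
compactification. A draft of the sequel is mentioned in \cite{X,TX}; we have
not seen it, and we know of no published gluing theorem for this
compactification. Theorem \ref{thm:main} provides a compact Hausdorff space
and a chart at each of its points. We do not construct coordinate changes
between the charts, and hence we do not construct the virtual class.

\subsection{Contents}
Sections \ref{s:def} and \ref{s:top} define the objects and their convergence.
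Section \ref{s:flux} shows that coherence is necessary. The main theorem is
proved in Sections \ref{s:compact} and \ref{s:local}, using two analytic
results whose proofs occupy Sections \ref{s:necks} and \ref{s:tubes}.

\subsection{Notation}
References to \cite{MT} are to its 2004 arXiv version. Let $I$ be the almost
complex structure, so that $\nabla H=I\XXX$, and let $F$ be the fixed point
set. In the notation of \cite{MT} we have $H=-\imag(\mu-c)$, and $c$ is
arbitrary. Our connection forms are real: locally
$d_A\phi=d\phi+\alpha\XXX(\phi)$ and $F_A=d\alpha$. A holonomy
$e^{2\pi\imag\lambda}$ has {\bf residue} $\lambda\in\RR/\ZZ$ and fixed set
$X^\lambda$. The residue is {\bf critical} if $X^\lambda\neq F$. There are
finitely many critical residues, and $0$ is one of them. We fix $p>2$. The
letter $K$ denotes constants.

\section{Coherent stable twisted holomorphic maps}\label{s:def}

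\subsection{Measured chains}
The flow $\Phi_s$ of $-\nabla H$ preserves each $X^\lambda$. A {\bf chain of
length} $\ell\in\RR$ is a path $\Phi_s(x)$, with $s$ running from $0$ to
$\ell$. A chain of length $\pm\infty$ is a broken trajectory of $\mp\nabla H$.
It consists of a half line leaving a point, finitely many nonconstant complete
lines, and a half line arriving at a point. Consecutive pieces have a common
limit in $F$, and the half lines may be constant. The oriented image of a
chain determines its length, unless it is a single point of $F$.

\subsection{Measured maps}
We recall the definition of STHM \cite[\S5.5]{MT}, adding the lengths. The $n$
marked points are divided into critical ones and $n_{\rm ge}$ generic ones.
Let $C$ be a connected nodal marked curve of genus $g$. Its nodes and marked
points are its {\bf special points}. The components contracted by
$C\to C^{\st}$ are the {\bf bubbles}, and the others are {\bf principal}. The
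form $\nu$ is pulled back from $C^{\st}$, so it vanishes on the bubbles.

Let $(P,A,\phi)$ be a finite energy solution of (\ref{eq:main}) outside the
special points. On a branch at a special point take a cylindrical coordinate
$t+\imag\theta$, with $t\to\pm\infty$, and a trivialization in which
$\alpha=(\lambda+a)d\theta$ with $a\to0$. Then
\begin{equation}\label{eq:u}
u(t,\theta):=e^{\imag\lambda\theta}\cdot\phi(t,\theta),\qquad
u(t,\theta+2\pi)=e^{2\pi\imag\lambda}\cdot u(t,\theta),
\end{equation}
converges to a point of $X^\lambda$ (by \cite[Theorem 5.1]{MT}, or by Theorem
\ref{thm:neck} below). {\bf Gluing data} at a node are an orientation
reversing isometry between the two circles at infinity, called the gluing
angle, and a lift of it to the limit bundles which preserves the connections.
They allow us to use the same $\theta$, $\lambda$ and limit trivialization on
both branches, with $t\to+\infty$ on the first and $t\to-\infty$ on the
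second.

A {\bf measured map} $\CCC$ is such a solution, with gluing data at all nodes,
together with the following data and conditions.
\begin{enumerate}
\item A node with critical residue carries a chain in $X^\lambda$, with its
length, from the first limit of $u$ to the second. At the other nodes the two
limits agree.
\item The residue at a critical marked point is critical. A generic marked
point with critical residue carries a chain of length $\pm\infty$ from the
limit of $u$ to a point of $F$.
\item On a bubble with fewer than three special points, $d_A\phi\not\equiv0$.
\end{enumerate}
Exchanging the branches at a node changes the signs of $\lambda$ and $\ell$.
Isomorphisms are required to preserve all the data. We call $\CCC$
{\bf smooth} if $C$ is smooth and no generic marked point has critical
residue.

\subsection{Strands}
Over a node of $C^{\st}$ there is a unique string of bubbles, possibly empty,
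joining the two principal branches. Over a marked point of $C^{\st}$ there is
a unique string joining the principal component to the marked point. The
special points along such a string form a {\bf strand}, and its bubbles are
{\bf connecting bubbles}. The other nodes and bubbles are {\bf tree nodes} and
{\bf tree bubbles}. We orient all nodes of a strand in the same way, towards
the marked point if there is one. Tree nodes are oriented towards the leaves.
Since $A$ is flat on bubbles, the residue is constant along a strand and zero
at tree nodes.

The map is {\bf coherent} if no strand has two lengths of strictly opposite
signs, and the lengths vanish at tree nodes and on the strands of critical
marked points.

\subsection{Regularity and expected dimension}\label{ss:regular}
Consider the measured maps of the same type as $\CCC$. They have the same dual
graph and critical residues, the same lengths are zero or infinite, and the
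chains break at the same components of $F$. They solve a problem whose
unknowns are the marked curve, the gluing data, the noncritical residues, the
finite nonzero lengths, a connection which is flat on the bubbles, a section,
and a path in $X^\lambda$ for each unbroken piece of each chain. The last
three converge at the infinite ends in $W^{1,p}$ with a small exponential
weight, and their limits match. The equations are $\dbar_A\phi=0$, the vortex
equation on the principal components, and the flow equation. Let $D_\CCC$ be
the linearization at $\CCC$. We say that $\CCC$ is {\bf regular} if $D_\CCC$
is onto.

Let $\deg_v$ be the degree of the pullback by $\phi$ of the vertical tangent
bundle to a normalized component $C_v$. At an end $t\to+\infty$ we extend this
bundle by the frame $e^{\imag\kappa_j\theta}v_j$ along $u$, where the $v_j$
are eigenvectors of the holonomy with eigenvalues $e^{2\pi\imag\kappa_j}$ and
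$-1<\kappa_j\leq0$. For a chain at a marked point $x$, let $2\iota_x$ be the
dimension of the unstable space in $X^\lambda$, at its end, of the flow which
it follows. Put
\[
\deg\CCC:=\sum_v\deg_v+\sum_{\text{nodes}}\codim_\CC X^\lambda-\sum_x\iota_x .
\]
The last two sums count the changes of frame which occur on smoothing. The
{\bf expected dimension} is
\begin{equation}\label{eq:vdim}
\vdim\CCC:=(\dim_\RR X-8)(1-g)+2n+n_{\rm ge}+2\deg\CCC .
\end{equation}

\section{Topology on the set of measured maps}\label{s:top}

\subsection{Necks}
A {\bf neck} of conformal length $T<\infty$ is a cylinder $[0,T]\times S^1$ in
$C$. A neck with $T=\infty$ is a half cylinder, followed by finitely many
bubbles with two special points, followed by a half cylinder or a marked
point; it includes its chains. Let $d$ be the distance to the boundary of the
neck, so that $d=\infty$ on its bubbles. Our necks will map to coordinate
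balls of the universal curve. By Cauchy's estimates
$\nu=f\,dt\wedge d\theta$, where $f$ and each of its derivatives is
$O(e^{-2d})$.

The {\bf middle} of a neck is the circle $t=T/2$, or any circle at infinity if
$T=\infty$. Fix a reference residue $\lambda$. In {\bf balanced gauge} we have
$\alpha=(\lambda+a)d\theta$, where $a$ equals a constant $l$ on the middle. We
call $l$ the {\bf flux}; it will always be small. With $u$ as in (\ref{eq:u})
the equations become
\begin{equation}\label{eq:neck}
u_t+I(u)\big(u_\theta+a\XXX(u)\big)=0,\qquad a_t=-fH(u),
\end{equation}
and in particular
\begin{equation}\label{eq:a}
|a-l|\leq Ke^{-2d}.
\end{equation}
The {\bf length} of the neck is $\ell:=lT$, unless $(T,l)=(\infty,0)$. In that
case our necks will contain no bubble, and $\ell$ is the length of the chain,
or $0$ if there is none. Concatenating the compactified time intervals of the
cylinders and chains we get a compact interval $\II$, and $u$ is continuous on
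$\II\times\RR$.

\subsection{Convergence}\label{ss:conv}
Write $\CCC$ as the union of a compact surface $S$ and a small neck around
each special point, with its own residue as reference. We say that
$\CCC_k$ {\bf converges} to $\CCC$ if, for big $k$, $\CCC_k$ is the union of a
copy of $S$ and corresponding necks, with the following properties. The bundle
over $S$ and the way in which the trivialized necks are attached to it do not
depend on $k$, and:
\begin{enumerate}
\item[(C1)] the complex structures, connections and sections converge smoothly
on $S$ and at bounded distance from it, and on each neck $T_k\to\infty$ and
$l_k\to0$;
\item[(C2)] on each neck,
$\lim_{R\to\infty}\limsup_k\sup_{d\geq R}|d_{A_k}\phi_k|=0$;
\item[(C3)] on each neck $u_k\to u$ uniformly, for suitable increasing
homeomorphisms $\II_k\simeq\II$, and $\ell_k\to\ell$ if $\lambda$ is critical.
\end{enumerate}
Convergence of the gluing data is part of (C1). A subset of $\oN$ is closed if
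it contains the limits of its convergent sequences.

We use two remarks. First, divide a neck into a bounded number of long pieces.
By (\ref{eq:a}) the flux of a piece of conformal length $T'$ is
$l+O(e^{-T'})$. Hence {\it lengths are additive up to $o(1)$}. Second, two
holomorphic cylindrical coordinates on a long annulus differ by a translation
up to $O(e^{-d})$, and the two balanced gauges differ by a constant up to the
same error. So the definition does not depend on the sizes or coordinates of
the necks. In particular decompositions can be composed. This gives the
{\bf diagonal property}: if $\CCC_k\to\CCC$ and $\CCC_{k,j}\to\CCC_k$ for each
$k$, then $\CCC_{k,j(k)}\to\CCC$ for some $j(k)$.

The definition makes sense for pairs which solve (\ref{eq:main}) up to an
error. We call $\CCC$ a {\bf virtual limit} if it is a limit of smooth tuples
whose errors tend to $0$ in $C^\infty$ and have the following supports. The
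error in the vortex equation is supported in the principal components of $S$.
The error $\dbar_A\phi$ is supported in $S$ and in a bounded number of annuli
$[t,t+1]\times S^1$ of the necks.

\subsection{Model curves}\label{ss:model}
Fix $\CCC$ and coordinates at the special points of its principal components.
The gluing angles determine a coordinate $\zeta\in\RR\times S^1$ on each
connecting bubble $C_v$, up to the group $G_v$ of real translations. They
determine a coordinate $\zeta\in\CC$ on each tree bubble, with the root at
infinity, up to the group $G_v$ of maps $\zeta\mapsto\varrho\zeta+c$ with
$\varrho>0$. By stability, only the identity of $G_v$ preserves both the
measure $|d_A\phi|^2$ and the set of points where trees are attached.

It follows that an automorphism of $\CCC$ which is trivial on $C^{\st}$ is
trivial on each successive bubble, and so is a constant gauge transformation.
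Hence the group $\Gamma$ of automorphisms is finite, unless $\CCC$ maps into
$F$, when it is a finite extension of $S^1$.

Take a Kuranishi family of $C^{\st}$, obtained by varying the complex
structure away from the special points of $C$ and plumbing the nodes. Insert
the connecting bubbles in its necks by translations of $t$. Insert each tree
bubble in the preceding component by a map $\zeta\mapsto c+\varrho\zeta$, with
$c$ near its attaching point. An infinite translation, or $\varrho=0$, means
that the node is kept.

The resulting {\bf model curves} are unions of a fixed surface $S$, whose
components we call {\bf blocks}, and of a {\bf tube} of conformal length
$T_e\leq\infty$ for each special point $e$. At marked points $T_e=\infty$. The
remaining parameters $\tau$ are the moduli of the normalization of $C^{\st}$,
the gluing angles at the nodes of $C^{\st}$, and the points $c$. We regard
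$\tau$ as a variation of the complex structure in the interior of $S$. All
this can be done $\Gamma$-equivariantly, and the construction has two
consequences.
\begin{enumerate}
\item[(M1)] On $S$ the form $\nu$ is a smooth function of $\tau$ and the
$e^{-T_e}$. On a tube, $f$ is a smooth function of these and of
$e^{-t-\imag\theta}$ and $e^{t+\imag\theta-T_e}$, and it vanishes to second
order in the last two variables.
\item[(M2)] The region beyond the middle of a tree tube $e$ has area at most
$Ke^{-T_e}$. The region between the middles of two tubes $e,e'$ of a strand,
trees included, has area at most $Ke^{-\min(T_e,T_{e'})}$.
\end{enumerate}
Suppose that $\CCC_k\to\CCC$. By the usual description of convergence of nodal
curves (\cite[\S6.3]{MT}, \cite[Chapter 5]{MS}) and the second remark above,
we may assume that $C_k$ is a model curve with $\tau_k\to0$, and that its
necks are the tubes, with bubbles possibly inserted in the infinite ones.

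\section{The flux along a strand}\label{s:flux}

Consider a pair $(A,\phi)$ on a model curve, and let $l_e$ be the flux of the
tube $e$. If $e$ is a tree tube, let $M_e$ be the integral of
$H(\phi)\nu/2\pi$ over the region beyond its middle. If $e,e'$ belong to a
strand, let $q_{ee'}$ be the integral of the same form over the region between
their middles, with a minus sign if $e'$ precedes $e$. Define
\[
\pi_e:=\frac{T_e^3}{\sum_{e'}T_{e'}^3},\qquad
M_e:=\sum_{e'}\pi_{e'}\,q_{ee'},
\]
the sums running over the strand. If some of its tubes are infinite, we give
them equal weights $\pi_e$ and give weight $0$ to the others.

\begin{lemma}\label{lemma:flux}
We have $|M_e|\leq KT_e^{-3}$. If the vortex equation holds outside the
principal blocks, then
\begin{equation}\label{eq:flux}
l_e=l+M_e,
\end{equation}
where $l=0$ for a tree tube and $l=\sum\pi_{e'}l_{e'}$ for a tube of a strand.
\end{lemma}

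\begin{proof}
The bound follows from (M2) and $\pi_{e'}\leq\min(T_e,T_{e'})^3/T_e^3$. By
Stokes' theorem $l_e=M_e$ for a tree tube, and $l_e-l_{e'}=q_{ee'}$ in a
strand. Now average over $e'$.
\end{proof}

\begin{corollary}\label{cor:necessary}
Limits of coherent maps are coherent, and so are virtual limits.
\end{corollary}

\begin{proof}
By the lemma, a finite tube of $\CCC_k$ has length
$l_kT_{e,k}+O(T_{e,k}^{-2})$, and an infinite one has flux $l_k$. So if
$l_k\neq0$, all lengths in the strand have the sign of $l_k$, up to $o(1)$. If
$l_k=0$, the only lengths which are not $o(1)$ are those of the chains of
$\CCC_k$, and they obey the required conditions by hypothesis. Finally $l_k=0$
for tree tubes, and also on the strand of a critical marked point, because the
critical residues are isolated.
\end{proof}

\section{Main theorem: compactness}\label{s:compact}

The following result on necks is a version of Theorems 11.1, 11.3 and 12.1 of
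\cite{MT} which includes nodal necks and lengths. It is proved in Section
\ref{s:necks}.

\begin{theorem}\label{thm:neck}
For each residue $\lambda$ there are $\epsilon,\sigma,K>0$ with the following
properties.
\begin{enumerate}
\item If $|a|\leq\epsilon$ and $|d_A\phi|\leq\epsilon$ on a neck, then on each
of its cylinders there is a path $\psi(t)\in X^\lambda$ such that, for
$d\geq1$,
\begin{equation}\label{eq:approx}
\dist(u,\psi)+|u_\theta|+|\psi'+l\nabla H(\psi)|\leq Ke^{-\sigma d}.
\end{equation}
In particular the bubbles of the neck are complete gradient lines, and there
are none if $l=0$.
\item Take necks with $T_k\to\infty$ and $l_k\to0$ which converge smoothly at
bounded distance from the boundary. Suppose that
$|d_{A_k}\phi_k|\leq\epsilon$ for $d\geq R_0$. Then {\rm(C2)} holds, and the
energy of $\{d\geq R\}$ tends to $0$ as $k\to\infty$ and then $R\to\infty$.
For a subsequence, the limit half cylinders can be completed by a chain so
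that {\rm(C3)} holds.
\end{enumerate}
\end{theorem}

\subsection{Existence of limits}\label{ss:existence}
Let $\CCC_k$ have bounded energy. We pass to subsequences freely. The curves
$C_k^{\st}$ converge, together with their gluing angles. Near each special
point of the limit consider the cylinders of $C_k$, including its connecting
bubbles. The connection extends over the points where trees are attached, and
its residue on the middle converges to some $\lambda$.

Choose $\hbar>0$ smaller than the energy of any nonconstant holomorphic
sphere. By the mean value inequality we may take it so small that, on a piece
$[t-1,t+1]\times S^1$ of energy less than $\hbar$, we have
$|d_A\phi|\leq\epsilon$ on the central circle. Here the energy of a piece
includes that of the trees attached to it. Choose a maximal family of
sequences of pieces of energy at least $\hbar$, whose distances from each
other and from the boundary tend to infinity. The family is finite. Centering
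$t$ at each of its members defines the connecting bubbles of the limit.

On compact subsets of these bubbles and of the punctured principal components
the curvature is bounded. So the connections converge uniformly after gauge
transformations, and the sections are holomorphic curves of bounded area for
uniformly convergent almost complex structures. By Gromov's theorem in this
setting \cite{IS}, they converge to stable curves without loss of area. We
apply it, as in \cite[\S9]{MT}, to these sections and to the tree bubbles of
$\CCC_k$, treating the tree nodes of $\CCC_k$ as marked points. This produces
the tree bubbles of the limit. Away from the special points the convergence is
smooth, by elliptic regularity. Each connecting bubble is stable, since
together with its trees it has energy at least $\hbar$.

All the remaining necks satisfy the hypotheses of Theorem \ref{thm:neck}(2).
For the necks in strands this follows from maximality. For tree necks it
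follows from Lemma \ref{lemma:flux} and the fact that they carry no energy in
the limit. Their balanced gauges are compatible with those on the blocks
because gluing data range in a compact set. Theorem \ref{thm:neck}(2) now
supplies the chains and the convergence of the energy. At a generic marked
point with critical limit residue, the necks have infinite length and end in
$F$, so the same holds for the limit chain.

\subsection{Uniqueness of limits}
The next lemma completes the proof of Theorem \ref{thm:main}(1). The argument
is the one used for stable maps in \cite[\S5.4]{MS}.

\begin{lemma}\label{lemma:unique}
If $\CCC_k\to\CCC$, $\CCC_k'\to\CCC'$ and $\varphi_k:\CCC_k\to\CCC_k'$ are
isomorphisms, then a subsequence of $\varphi_k$ converges to an isomorphism
$\CCC\to\CCC'$.
\end{lemma}

\begin{proof}
The induced isomorphisms of stable curves subconverge, so we may assume that
they are the identity. Each bubble of $\CCC$ or $\CCC'$ then comes from a
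sequence of translations, or of affine rescalings, of the same coordinates.
Consider the limit of the energy measures under such a sequence. By stability
it is nonzero for a connecting bubble, and it is not supported at one point
for a tree bubble.

On the other hand, take a sequence whose distance in $G_v$ from those of all
bubbles of $\CCC$ tends to infinity. Since necks carry no energy in the limit,
its limit measure is zero for translations, and is supported in at most one
point for rescalings. So the bubbles of $\CCC$ and $\CCC'$ correspond, and
their coordinates differ by convergent elements of $G_v$. By (C1) the bundle
maps subconverge to an isomorphism of the components and of the gluing data.
By (C3) it preserves chains and lengths.
\end{proof}

\section{Main theorem: local models}\label{s:local}

\subsection{A boundary value problem on tubes}
Fix a residue $\lambda$ and a point $x_0\in X^\lambda$. Use the exponential
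map to identify a neighbourhood of $x_0$ with a ball in the Hermitian space
$V=T_{x_0}X$. The holonomy acts linearly, with fixed space $V_0$.

A {\bf shape} is a triple $(T,l,\ell)$ with $4\leq T\leq\infty$ and $\ell=lT$,
except that $\ell\in[-\infty,\infty]$ is arbitrary when $(T,l)=(\infty,0)$. If
$\lambda$ is not critical we ignore $\ell$. We consider two kinds of tubes.
\begin{itemize}
\item For a {\bf short} tube $|\ell|$ is small, and we put $W:=0$.
\item For a {\bf long} tube $x_0\in F$, and we define $W$ by
$\XXX(u)=\imag Wu$. If $\lambda$ is critical, then $\ell\neq0$ has a fixed
sign. Otherwise $W$ vanishes on $V_0$.
\end{itemize}
Split $V_0=V_s\oplus V_c\oplus V_u$, where $V_c$ is the kernel of $W$ and
$V_s$ (resp.\ $V_u$) is spanned by the eigenvectors whose eigenvalue has the
sign of $-\ell$ (resp.\ $\ell$). Let $\HHH$ be the space of $V$-valued
functions of $\theta$ of class $W^{1-1/p,p}$, with the periodicity
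(\ref{eq:u}). The sign of the Fourier frequency gives a splitting
$\HHH=\HHH_-\oplus V_0\oplus\HHH_+$.

Let $\BBB u\in\HHH$ be the sum of three terms: the component in
$\HHH_-\oplus V_s$ of the initial value of $u$, the component in
$\HHH_+\oplus V_u$ of its final value, and the component in $V_c$ of the sum
of both values. For a tube ending at a marked point we omit the final value
and replace $\HHH$ by $\HHH_-\oplus V_s\oplus V_c$. Let $f$ depend on finitely
many parameters as in (M1). The following is proved in Section \ref{s:tubes}.

\begin{theorem}\label{thm:tube}
For each small $r>0$ there is $\delta>0$, independent of $x_0$, with the
following property. Take a shape, $m\in\RR$ and $x\in\HHH$ with
$|l|,|m|,\|x\|\leq\delta$, and with $|\ell|\leq\delta$ if the tube is short.
Assume that $|f|\leq\delta e^{-d}$.
\begin{enumerate}
\item There is a unique finite energy solution of (\ref{eq:neck}) with
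$\sup|u|\leq r$ and $\BBB u=x$ on a neck of conformal length $T$ and flux
$l+m/T^2$, whose chain has length $\ell$ if $(T,l)=(\infty,0)$.
\item Replace the shape by $(\rho T,l,\rho\ell)$ with $\rho$ near $1$. The
boundary values of $(u,a)$ in $W^{1-1/p,p}$ are smooth functions of $x$, $m$,
$\rho$, the parameters of $f$, and also of $l$ if $\lambda$ is not critical.
Each derivative is bounded independently of the shape.
\item These boundary values are continuous in the shape, uniformly in the
variables of {\rm(2)}. If the shape and the variables converge and
$T\to\infty$, the solutions converge as in {\rm(C2)} and {\rm(C3)}.
\end{enumerate}
\end{theorem}

\subsection{Cutting the chains}
From now on $\CCC$ is coherent, and all choices are $\Gamma$-invariant. Fix
$r$ and $\delta$ for its residues. Cut each nonconstant chain at finitely many
interior points outside $F$. Do it so that every piece has very small
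diameter, and the pieces which miss $F$ have length less than $\delta/2$ in
absolute value. At each cut insert a constant cylinder as an auxiliary
connecting bubble. Its block, called a {\bf cut block}, is $[0,1]\times S^1$.
Sections \ref{ss:model} and \ref{s:flux} apply to the enlarged curve.

Each tube $e$ with critical residue now carries one piece, of length
$\ell_e^0$. We regard $e$ as long if its residue is not critical, or if its
piece meets $F$ and $\ell_e^0\neq0$. Otherwise it is short. Its centre $x_0$
is a point of the piece, or the limit of $u$ if there is no chain. If the
other blocks are large enough, the tubes of $\CCC$ satisfy the hypotheses of
Theorem \ref{thm:tube} with $\delta/2$. A tube next to a cut block has
$\ell_e^0\neq0$.

\subsection{The gluing parameters}
Call a strand {\bf active} if its residue is critical and it does not end at a
critical marked point. To an active strand we associate the set of all
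families of shapes $(T_e,l,\ell_e)$ near $(\infty,0,\ell^0_e)$, with a common
$l$, such that
\begin{itemize}
\item the $\ell_e$ are all $\geq0$ or all $\leq0$;
\item $\ell_e=\ell_e^0$ if $\ell^0_e$ is finite and nonzero, or if $e$ is the
marked point.
\end{itemize}
To each node outside the active strands we associate the set of small values
of $1/T_e\geq0$. Let $B$ be the product of all these sets. By coherence it has
a point $b_0$ corresponding to $\CCC$.

\begin{lemma}\label{lemma:B}
Near $b_0$, $B$ is a topological manifold with boundary. Its interior is the
set where $T_e<\infty$ for all nodes, and $l\neq0$ for the active strands of
marked points.
\end{lemma}

\begin{proof}
It suffices to treat one active strand. If $\ell_e^0=0$ and $\ell_e\geq0$, the
relation defining a shape reads $l=\ell_e\cdot(1/T_e)$. The map
$(\ell_e,1/T_e)\mapsto(l,d_e)$, where $d_e:=|\ell_e|-1/T_e$, is a
homeomorphism from the quadrant to the half plane $l\geq0$.

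Suppose that some $\ell^0_e$ is nonzero, say positive. Then we have the
following coordinates: $l\geq0$, the numbers $1/\ell_e\geq0$ for the nodes
with $\ell_e^0=\infty$, and the numbers $d_e\in\RR$ for those with
$\ell_e^0=0$. The claim follows.

Suppose now that all $\ell_e^0$ vanish, and let $j$ be the number of nodes.
The two choices of sign give two half spaces $\{\pm l\geq0\}\times\RR^j$. They
are glued along the orthant $\{l=0,\ d_e\leq0\text{ for all }e\}$ of their
boundaries, where all $\ell_e$ vanish. A homeomorphism of $\RR^j$ takes this
orthant to a half space. So the union is the product of $\RR^{j-1}$ with two
half planes glued along a boundary ray, which is again a half space. Its
boundary is the set where $l=0$ and some $d_e\geq0$, that is, where some
$T_e=\infty$.
\end{proof}

\subsection{The equations}
The remaining unknowns form a point $y$ of a fixed Banach space. They are:
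\begin{itemize}
\item the parameters $\tau$, a factor $\rho_e$ for each finite nonzero
$\ell_e^0$, and a number $l$ for each strand with noncritical residue;
\item for each tube, the data $(m_e,x_e)$ of Theorem \ref{thm:tube};
\item a vertical vector field $\xi$ along $\phi|_S$ and a real $1$-form
$\alpha$ on $S$, both of class $W^{1,p}$.
\end{itemize}
We impose the Coulomb condition
\begin{equation}\label{eq:coulomb}
\int_S\langle\alpha,d\vartheta\rangle=0
\end{equation}
for all functions $\vartheta$ which are constant on the whole boundary of each
tube. On tree tubes and on the strands of critical marked points we put
$l=\ell_e=0$. Let $y_0$ correspond to $\CCC$.

Given $(b,y)$, we put the pair $(A+\alpha,\exp_\phi\xi)$ on $S$, and on each
tube the solution of Theorem \ref{thm:tube}, for the shape stretched by
$\rho_e$. In what follows $T_e$ is the stretched conformal length. Let
$\FFF(b,y)=0$ be the following system.
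\begin{enumerate}
\item[(i)] The section is holomorphic on $S$.
\item[(ii)] The vortex equation holds on the principal blocks. On each other
block it holds up to a constant multiple of a fixed area form.
\item[(iii)] The sections, and the tangential parts of the connections, agree
along $\partial S$.
\item[(iv)] $m_e=T_e^2M_e$ for all tubes, the right hand side being $0$ if
$T_e=\infty$.
\item[(v)] The slice conditions below hold.
\end{enumerate}
We identify the target of (i) with a fixed $L^p$ space by parallel transport
and projection.

There are three kinds of slice conditions. For an original bubble $C_v$, the
infinitesimal action of $G_v$ on the density $|d_A\phi|^2$ and the attaching
points is injective. Choose an equivariant linear left inverse $\SSS_v$, with
values in the Lie algebra of $G_v$, which tests the density against smooth
functions of compact support. We may assume that these supports lie in the
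block, and we require $\SSS_v$ to keep the value it has at $\CCC$. For a cut
block we require the mean of $H$ to keep its value. Finally, unless $\CCC$
maps into $F$, we require $\int_S\langle\xi,\XXX(\phi)\rangle=0$.

\begin{lemma}\label{lemma:C1}
On a small ball around $y_0$, the map $\FFF(b,\cdot)$ is of class $C^1$ and
depends continuously on $b$ in the $C^1$ norm.
\end{lemma}

\begin{proof}
We use interpolation along lines. If a map on a ball is bounded by
$\eta\leq1$ and its derivative of order $j$ is bounded, then on a smaller ball
its derivative of order $i<j$ is $O(\eta^{1-i/j})$. So it suffices to prove
that $\FFF(b,\cdot)$ is bounded in $C^2$ and continuous in $b$ for the uniform
norm. Except for (iv), this follows from Theorem \ref{thm:tube} and (M1).

By (\ref{eq:neck}), the integral of $H\nu$ over half a tube is given by the
flux and a boundary value of $a$. Hence the integrals in Section \ref{s:flux}
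are continuous in $b$ and have bounded derivatives of all orders in $y$. The
weights $\pi_e$ also have bounded derivatives, since they are homogeneous in
the $T_e$. They are discontinuous only where several tubes become infinite,
and this does not affect $M_e$, because $q_{e'e''}$ vanishes for two such
tubes. Finally $|M_e|\leq KT_e^{-3}$, so interpolation with $j=12$ gives
$\|T_e^2M_e\|_{C^2}\leq KT_e^{-1/2}$.
\end{proof}

\subsection{The linearization}
Let $D$ be the derivative of $\FFF(b_0,\cdot)$ at $y_0$.

\begin{lemma}\label{lemma:index}
The operator $D$ is Fredholm, $\Coker D\simeq\Coker D_\CCC$, and
\[
\dim B+\ind D-\dim\Gamma=\vdim\CCC .
\]
The image of $D$ has an invariant complement $\Ob$ which consists of smooth
right hand sides for {\rm(i)}, and for {\rm(ii)} on the principal blocks,
supported in the interior of $S$.
\end{lemma}

\begin{proof}
At $b_0$ all tubes are infinite, (iv) says that $m_e=0$, and (ii) and (iii)
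say that the connection is flat on the bubbles. So $\FFF(b_0,\cdot)=0$ is
obtained from the problem of Section \ref{ss:regular} by three operations.
First we cut the domain and the chains and impose matching conditions. (On an
inserted constant cylinder the linearized equation is onto, with kernel
$V_0$.) Next we solve the equations on the tubes. Their linearization together
with $\BBB$ is invertible, also with small exponential weights (Section
\ref{ss:contraction}). Finally we impose (\ref{eq:coulomb}) and (v), which are
transverse to the remaining symmetries: gauge transformations constant on each
tube, the groups $G_v$, and motions of the cuts along the chains. None of
these operations changes the cokernel.

The terms which couple sections and connections are compact, so we can count
the index in parts. We include the variables of $B$ in the count. Let
$C^{\st}$ have $n_0$ components and $n_1$ nodes.

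{\it Curves.} The moduli of the normalization of $C^{\st}$, and an angle and a
conformal length for each of its nodes, give $6g-6+2n$. A connecting or cut
block adds one $T_e$ and one slice condition. A tree bubble adds one $T_e$, an
attaching point and three slice conditions.

{\it Connections.} On the space (\ref{eq:coulomb}) consider the elliptic
operator which sends $\alpha$ to $d\alpha$ and to the tangential part of
$\alpha$ on $\partial S$. Its kernel is the first cohomology of the curve with
the tubes collapsed, of dimension $2g-(n_1-n_0+1)$. Its cokernel has one
dimension for each block, and (ii) keeps only the $n_0$ principal ones. There
are $n_1+n_{\rm ge}$ parameters $l$. The total is $2g-1+n_{\rm ge}$.
Subtracting either the last slice condition or $\dim\Gamma$ leaves
$2g-2+n_{\rm ge}$.

{\it Sections.} By Riemann--Roch, a component of genus $g_v$ contributes
$(1-g_v)\dim X+2\deg_v$. The linearized flow on the piece of chain in a tube
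with two ends is onto, with kernel of dimension $\dim V_0$. Each cut and each
end of a chain imposes $\dim V_0$ conditions. So a node contributes
$-\dim X^\lambda$. At a marked point the last piece has kernel
$V_s\oplus V_c$, so the chain contributes $-2\iota_x$. The total is
$(1-g)\dim X+2\deg\CCC$. The three totals add up to (\ref{eq:vdim}).

For the last assertion, we can prescribe freely the rows (iii), (iv), and (ii)
on the nonprincipal blocks, by choosing $\xi$, $\alpha$ and $m_e$. Adding
infinitesimal symmetries, we restore (\ref{eq:coulomb}) and prescribe (v). So
the other rows span the cokernel, and smooth forms of compact support are
dense in them.
\end{proof}

By Lemmas \ref{lemma:C1} and \ref{lemma:index} we can apply the implicit
function theorem, with $b$ as a continuous parameter. Near $(b_0,y_0)$ the set
\[
U:=\{(b,y)\mid\FFF(b,y)\in\Ob\}
\]
is homeomorphic to a neighbourhood of $(b_0,0)$ in $B\times\Ker D$, by a map
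which preserves $b$. Let $\mathfrak s$ be the restriction of $\FFF$ to $U$.

\subsection{The zeros are coherent maps}
Let $(b,y)$ be a zero of $\mathfrak s$. By (iv) the fluxes satisfy
(\ref{eq:flux}). So $l_e=M_e$ on tree tubes and $l_e-l_{e'}=q_{ee'}$ in
strands. Applying Stokes' theorem to a nonprincipal block with its adjacent
half tubes, we see that the constant allowed in (ii) is zero. By (iii) the
equations (\ref{eq:main}) hold weakly across $\partial S$, so the pair is
smooth in local Coulomb gauges.

If $l=0$ on an active strand, the tubes next to its cut blocks are infinite.
Each cut block then lies in a bubble which is constant, by (\ref{eq:approx}).
We delete these bubbles and concatenate the chains. If $l\neq0$ the residue is
not critical. Then $d_A\phi\not\equiv0$ on a bubble which contains a cut
block, because that block is not mapped into $F$. Any other bubble with fewer
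than three special points contains a block on which $\CCC$ has positive
energy. So we obtain a measured map $\Theta(b,y)$.

It is coherent by the definition of $B$. By Lemma \ref{lemma:B} it is smooth
exactly when $b$ is an interior point. The map $\Theta$ is $\Gamma$-invariant.
It takes convergent sequences to convergent sequences, by Theorem
\ref{thm:tube}(3), elliptic regularity on the blocks, and the additivity of
lengths.

\begin{lemma}\label{lemma:onto}
\begin{enumerate}
\item If $\CCC_k$ are coherent and converge to $\CCC$, then for big $k$ we
have $\CCC_k\simeq\Theta(b_k,y_k)$, where $(b_k,y_k)\to(b_0,y_0)$.
\item Two zeros near $(b_0,y_0)$ which give isomorphic maps lie in the same
orbit of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Present $C_k$ as a model curve, at first without cuts. We normalize the
presentation in three steps.

{\it Bubbles.} Changing the coordinates of the bubbles by an element of
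$\prod G_v$ gives another presentation. The values of the $\SSS_v$ are smooth
functions of this element. They converge in $C^1$ to the corresponding
functions for $\CCC$, because a change of coordinate on a tree bubble moves
its attaching point only by $O(e^{-T_e})$. The limit is a local
diffeomorphism. So a fixed neighbourhood of the identity contains exactly one
element for which these slice conditions hold, and it tends to the identity.

{\it Cuts.} Consider a cut at the level $H=h_0$. If $l_k=0$ on its neck, then
the neck has a chain close to that of $\CCC$. This chain crosses the level
once, and we cut it there. Suppose that $l_k\neq0$. By (C3) the mean of
$H(u_k)$ over $[t,t+1]\times S^1$ equals $h_0$ for some $t$. At any such time
$u_k$ is near the cut point, so $|\nabla H|$ is bounded below. By
(\ref{eq:approx}) reaching this point takes a time $d\geq c/|l_k|$, with $c>0$
independent of $k$. Hence the derivative of the mean is
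\[
-l_k\big(|\nabla H|^2+o(1)\big)+O(e^{-\sigma c/|l_k|}),
\]
which has the sign of $-l_k$. So $t$ is unique, and we place the cut block
there.

{\it Gauge.} Put each tube in balanced gauge; by (\ref{eq:a}) this is a small
change. Solving a Dirichlet problem, we find a small gauge transformation,
constant on each tube, which achieves (\ref{eq:coulomb}). It is unique up to a
constant, which is fixed by the last slice condition when that is present.

Now define $l$ and $m_e=T_e^2M_e$ by Lemma \ref{lemma:flux}, so that
$m_e\to0$. Let $\ell_e$ be $lT_e$, or the length of the piece of chain if
$(T_e,l)=(\infty,0)$. By Lemma \ref{lemma:flux} it differs by $o(1)$ from the
length of the tube. That length tends to $\ell_e^0$, by (C3) if the piece is
constant and by Theorem \ref{thm:neck}(2) otherwise. The $\ell_e$ of an active
strand have one sign: this is clear if $l\neq0$, and is the coherence of
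$\CCC_k$ if $l=0$. Coherence also gives $\ell_e=0$ on tree tubes and on the
strands of critical marked points. Putting $\rho_e=\ell_e/\ell^0_e$ where
appropriate, and $x_e=\BBB u_k$, we obtain $(b_k,y_k)\to(b_0,y_0)$. By the
uniqueness in Theorem \ref{thm:tube}, the tubes of $\CCC_k$ are the solutions
given there. Hence $\FFF(b_k,y_k)=0$ and $\Theta(b_k,y_k)\simeq\CCC_k$.

(2) Take two sequences of zeros tending to $(b_0,y_0)$ and isomorphisms
between their images. By Lemma \ref{lemma:unique}, after passing to a
subsequence and acting by $\Gamma$, we may assume that the isomorphisms tend
to the identity. Then they induce the identity on the fibres of the Kuranishi
family of $C^{\st}$. The three normalizations above are locally unique, so the
zeros coincide for big $k$. The only exception is a constant gauge
transformation when $\CCC$ maps into $F$, and this belongs to $\Gamma$.
\end{proof}

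\subsection{Proof of Theorem \ref{thm:main}}
Part (1) was proved in Section \ref{s:compact}.

For (3), let $Z$ be a small compact invariant neighbourhood of $(b_0,y_0)$ in
$\mathfrak s^{-1}(0)$. The map $\Theta:Z/\Gamma\to\oN$ is continuous and
injective. It is closed because limits are unique, so it is an embedding. By
the diagonal property, the limits of sequences in $\oN\setminus\Theta(Z)$ form
a closed set. By Lemma \ref{lemma:onto} this set does not contain $\CCC$. So
$\Theta(Z)$ is a neighbourhood of $\CCC$. Shrinking $U$, and using Lemmas
\ref{lemma:B} and \ref{lemma:index}, we get (3).

We turn to (2). By (3), $\oN$ is locally metrizable and its convergent
sequences are those of Section \ref{ss:conv}. Since limits are unique, it is
Hausdorff. It is also Lindel\"of. To see this, fix the topological type of
$(C,P)$, a decomposition into $S$ and necks, the set of special points with
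critical residue, and an integer $R$. Consider the coherent maps with these
data such that $|d_A\phi|\leq e^{-d/R}$ for $d\geq R$. They form a separable
metric space, for the convergence of residues, lengths and chains together
with $C^\infty_{\rm loc}$ convergence on the components. This space maps
continuously to $\oN$, and by (\ref{eq:approx}) countably many such images
cover $\oN$. Now $\oN(E)$ is closed, and it is sequentially compact by (1) and
Corollary \ref{cor:necessary}. So it is compact. Being Hausdorff and locally
metrizable, it is metrizable. Smooth maps are coherent, so their limits are
too.

In (4), necessity is Corollary \ref{cor:necessary}. Conversely, let $\CCC$ be
coherent and take interior points of $U$ which tend to $(b_0,y_0)$. The
construction of $\Theta$ applies to them. It gives smooth tuples converging to
$\CCC$, whose errors $\mathfrak s(b,y)\in\Ob$ tend to $0$. These errors have
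the required supports, the annuli being the cut blocks. If $\CCC$ is regular
then $\Ob=0$, and the tuples are solutions. \qed

\section{Long necks and gradient lines}\label{s:necks}

\subsection{Proof of Theorem \ref{thm:neck}(1)}
Embed $X$ equivariantly in an orthogonal representation of $S^1$, and regard
$I$ as a matrix valued function. By hypothesis $|du|\leq K\epsilon$. Using the
two equations (\ref{eq:neck}) alternately we bound all derivatives of $u$ for
$d\geq1/2$, and we find that all derivatives of $a$ are $O(e^{-2d})$ there.
The first equation gives
\[
u_{tt}+u_{\theta\theta}=I(u)_\theta\,u_t-I(u)_t\,u_\theta
-(a\nabla H(u))_t-(a\XXX(u))_\theta .
\]
Differentiating in $\theta$, we see that $v:=u_\theta$ satisfies
\[
|v_{tt}+v_{\theta\theta}|\leq K\epsilon(|v|+|dv|)+Ke^{-2d}.
\]
Since $v$ is a derivative, it has no Fourier mode of frequency zero. So
$\int|v_\theta|^2d\theta\geq\kappa_0^2\int|v|^2d\theta$ for some
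$\kappa_0\in(0,1]$ which depends on $\lambda$. If $\epsilon$ is small, the
bounded function $Y(t):=\frac12\int_0^{2\pi}|v|^2d\theta$ therefore satisfies
\[
Y''=\int|dv|^2+\int\langle v,v_{tt}+v_{\theta\theta}\rangle
\geq\kappa_0^2Y-Ke^{-2d}.
\]
By the maximum principle $Y\leq Ke^{-\kappa_0d/2}$, on finite and infinite
cylinders alike. Since $dv$ is bounded, $|v|\leq Ke^{-\sigma d}$ for some
$\sigma>0$.

In particular the holonomy moves $u(t,0)$ by at most $Ke^{-\sigma d}$, so
$u(t,\cdot)$ lies within $Ke^{-\sigma d}$ of a point of $X^\lambda$. Let
$\psi(t)$ be the point of $X^\lambda$ nearest to the mean of $u(t,\cdot)$ over
$[0,2\pi]$. Averaging $u_t=-Iv-a\nabla H(u)$ and using (\ref{eq:a}) we obtain
(\ref{eq:approx}). On a bubble $d=\infty$, so $u=\psi$ is a gradient line. If
$l=0$ it is constant, which stability excludes. \qed

\subsection{Proof of Theorem \ref{thm:neck}(2)}
We first construct a Lipschitz function $\Lambda$ on $X$, equal to $H$ on $F$,
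which decreases along $-\nabla H$ at a rate at least $c|\nabla H|$ for some
$c>0$. Near $F$ write the normal coordinate as $n^++n^-$, according to the
sign of the Hessian of $H$. The nonzero eigenvalues of the Hessian are
integers. So $|n^+|-|n^-|$ decreases along the flow at a rate at least
$|n|-K|n|^2$, while $|\nabla H|\leq K|n|$. Let $\chi$ be a cutoff function
with small support which equals $1$ near $F$. Away from $F$ the function $H$
decreases at the rate $|\nabla H|^2$, which is bounded below. Hence
$\Lambda:=H+c'\chi\,(|n^+|-|n^-|)$ works for small $c'>0$.

Part (1) applies after shortening the necks by a fixed amount, and it implies
(C2). Choose $R_k\to\infty$ so slowly that $l_kR_k\to0$ and $u_k$ is uniformly
close to its limit on $\{d\leq R_k\}$. We may assume that $\ell_k\geq0$ and
$\ell_k\to\ell$. Let $ds$ be $l_k\,dt$ on the cylinders and the flow time on
the chain. On $\{d\geq R_k\}$ the paths of part (1) and the chain form a path
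$\psi_k$ such that
\[
d\psi_k=-\nabla H(\psi_k)\,ds+d\eta_k,\qquad\int|d\eta_k|\to0,\qquad
\int ds=\ell_k+o(1).
\]
For any arc of $\psi_k$, from $x$ to $x'$, the choice of $\Lambda$ gives
\begin{equation}\label{eq:length}
\int|d\psi_k|\leq\int|\nabla H(\psi_k)|\,ds+o(1)
\leq K\big(\Lambda(x)-\Lambda(x')\big)+o(1).
\end{equation}
In particular $\int l_k^2|\nabla H(\psi_k)|^2dt\leq K|l_k|$. With
(\ref{eq:approx}), this proves the assertion on the energy.

If $\ell<\infty$, Gronwall's inequality shows that $\psi_k$ converges to a
chain of length $\ell$. Suppose that $\ell=\infty$. By (\ref{eq:length}) the
paths, parametrized proportionally to arc length, subconverge uniformly to a
path $\psi$. The function $H$ does not increase along $\psi$, and by
Gronwall's inequality $\psi$ follows the flow outside $F$. If two points of
$\psi$ lie in $F$ at the same level of $H$, then $\Lambda$ takes the same
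value at both, so $\psi$ is constant between them by (\ref{eq:length}). Thus
$\psi$ meets $F$ in finitely many points, joined by flow lines. It does meet
$F$, because $\int|\nabla H|\,ds$ is bounded and $\int ds\to\infty$. So $\psi$
is a chain of infinite length. In both cases (\ref{eq:approx}) gives (C3).
\qed

\section{Uniform estimates on tubes}\label{s:tubes}

\subsection{The linear problem}
Fix a shape. The domain is a finite cylinder, or two half cylinders. If
$(T,l)=(\infty,0)$ we put between them an interval of length $|\ell|$, or two
half lines if $|\ell|=\infty$. At a marked point we keep only the first half
of this domain. On the intervals, functions take values in $V_0$, and in all
formulae we read $a=l=\pm1$, with the sign of $\ell$.

Divide the cylinders into pieces $Z_j$ of length between $1$ and $2$, and
define
\begin{align*}
\|\eta\|_\LLL&:=\sum_j\|\eta\|_{L^p(Z_j)}+\int_{\text{intervals}}|\eta|,\\
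\|u\|_\WWW&:=\sup|u|+\|du\|_\LLL+\|lWu\|_\LLL .
\end{align*}
A function of finite $\WWW$ norm has a limit in $V_0$ at each infinite end. We
require consecutive limits to agree, so that $u$ is continuous on $\II$. Let
\[
Lu:=u_t+\imag u_\theta-lWu .
\]

\begin{lemma}\label{lemma:linear}
For small $|l|$, the operator $(L,\BBB):\WWW\to\LLL\times\HHH$ is invertible,
and its inverse is bounded independently of the shape.
\end{lemma}

\begin{proof}
The problem splits into the part with nonzero frequencies and the part with
values in $V_0$. On a mode with frequency $\kappa$ and eigenvalue $w$ of $W$
we have $L=\partial_t-(\kappa+lw)$.

For $\kappa\neq0$ the number $\kappa+lw$ has the sign of $\kappa$, and modulus
at least some $2\sigma_0>0$. So $L:W^{1,p}\to L^p$ is invertible on this part
over $\RR\times S^1$, and it remains so with the weights $e^{\pm\sigma_0t}$.
Hence a right hand side supported in $Z_i$ has a solution whose $W^{1,p}(Z_j)$
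norm is at most $Ke^{-\sigma_0|i-j|}\|\eta\|_{L^p}$. Summing over $i$ and $j$
gives a uniformly bounded right inverse from $\LLL$ to $\WWW$. We correct the
boundary values by homogeneous solutions. Those with data in $\HHH_-$ decay
exponentially from the initial circle, and those with data in $\HHH_+$ from
the final one. Uniqueness is clear mode by mode.

For $\kappa=0$ the equation is $du=wu\,ds+\eta\,dt$ on $\II$, where
$ds=l\,dt$ has a fixed sign. If $w=0$ we integrate, and $\BBB$ fixes the
constant. On $V_s$ the unique bounded solution with initial value $u_0$ is
\[
u(t)=e^{-|w|\,|s|[0,t]}u_0+\int_0^te^{-|w|\,|s|[t',t]}\eta(t')\,dt',
\]
where $|s|[t',t]\in[0,\infty]$ is the mass of $|ds|$ between two points of
$\II$. By Fubini's theorem
\[
\sup|u|+\int|wu|\,|ds|\leq2\Big(|u_0|+\int|\eta|\Big),
\]
whatever the value of $l$. The equation then bounds $\int|u_t|$. On each $Z_j$
we have $\sup|u|\leq\int(|u|+|u_t|)\,dt$. This bounds $\|lwu\|_\LLL$, and
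hence $\|u_t\|_\LLL$. On $V_u$ we argue in the same way from the other end,
where the value is $0$ in the case of a marked point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tube}(1) and (2)}\label{ss:contraction}
Parametrize the stretched tube by the unstretched one. The second equation in
(\ref{eq:neck}) gives $a=l+\beta$, where
\[
\beta=\frac{m}{(\rho T)^2}-\rho\int_{\text{middle}}^tfH(u)\,dt ,
\qquad\|\beta\|_\LLL\leq K\delta .
\]
The first equation becomes $Lu=Q(u)$, with
\[
Q(u):=\big(\imag-\rho I(u)\big)(u_\theta+\imag lWu)
-\rho I(u)\big(l(\XXX(u)-\imag Wu)+\beta\XXX(u)\big).
\]
The term $l(\XXX(u)-\imag Wu)$ vanishes for a long tube. For a short tube it
is $O(|\ell|)$ in $\LLL$, and so are its derivatives in $u$. Multiplication by
a bounded function is bounded on $\LLL$. Therefore $Q$ is smooth from
$\{\|u\|_\WWW\leq r\}$ to $\LLL$. By (M1) it is also smooth in the variables
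of (2), and all its derivatives are bounded independently of the shape. For
the variable $l$ we use that $\|Wu\|_\LLL\leq K\|u_\theta\|_\LLL$ when
$\lambda$ is not critical.

Take $|\rho-1|\leq\delta$. On this ball $\|DQ\|\leq K(r+\delta)$, and for
every $u\in\WWW$ with $\sup|u|\leq r$ we have
\begin{equation}\label{eq:Q}
\|Q(u)\|_\LLL\leq K(r+\delta)\|u\|_\WWW+K\delta .
\end{equation}
For small $r$ and much smaller $\delta$, the map
$u\mapsto(L,\BBB)^{-1}(Q(u),x)$ is thus a contraction of the ball. Its fixed
point has finite energy, and depends smoothly on the variables with uniformly
bounded derivatives. The formula for $\beta$ gives the same for the boundary
values of $a$, even in $W^{1,p}(S^1)$. If $(T,l)=(\infty,0)$, all nonzero
rates in Lemma \ref{lemma:linear} are bounded away from $0$. Then the whole
argument also works with a small exponential weight in $\LLL$.

For uniqueness, take any finite energy solution with $\sup|u|\leq r$. The
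local elliptic estimate gives $|du|\leq K(r+\delta)$ for $d\geq1$, so Theorem
\ref{thm:neck}(1) applies. The ball meets at most one critical level of $H$,
so it contains no nonconstant complete gradient line. Hence the neck has no
bubbles and its chain breaks at most once. At an infinite end $u$ converges
exponentially, by Theorem \ref{thm:neck}(1) for the residue $\lambda+l$, and
the limit is in $F$ if $l\neq0$. Gradient half lines also converge
exponentially. So $u\in\WWW$. Now (\ref{eq:Q}) and Lemma \ref{lemma:linear}
give $\|u\|_\WWW\leq K\delta\leq r$, and $u$ is the fixed point. \qed

\subsection{Proof of Theorem \ref{thm:tube}(3)}
Take a convergent sequence of shapes and any sequence of values of the
variables. Let $u_k$ be the corresponding solutions, and let $u_k'$ be the
solutions with the same variables and the limit shape. Passing to a
subsequence, we may assume that $x_k$ converges weakly and that the other
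variables converge.

Near the boundary the $u_k$ are bounded in $W^{1,p}$. So they subconverge
uniformly there, and smoothly in the interior, to a solution. Suppose that
$T_k\to\infty$. Then (C2) holds, since otherwise a sequence of translates
would converge, by (\ref{eq:approx}), to a nonconstant complete gradient line
in the ball. Apply Theorem \ref{thm:neck}(2) with the limit residue. The
length of the $k$-th neck is $\rho_k\ell_k+o(1)$. So the limit solves the
problem of Theorem \ref{thm:tube}(1) for the limit shape and variables, and by
uniqueness it is the solution of that problem. This proves the last assertion
of (3).

The same argument applies to $u_k'$. Thus $v_k:=u_k-u_k'$ and $a_k-a_k'$ tend
to $0$ uniformly near the boundary. The boundary values of $a_k-a'_k$ are
bounded in $W^{1,p}(S^1)$, so they tend to $0$ in $W^{1-1/p,p}$. Let $\chi$ be
a cutoff function near the initial circle. Subtracting the two equations we
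get
\[
\|L(\chi v_k)\|_{L^p}\leq K(r+\delta)\|\chi v_k\|_{W^{1,p}}+o(1).
\]
The initial value of $v_k$ has no component in $\HHH_-$, and its component in
$V_0$ tends to $0$. So Lemma \ref{lemma:linear} gives $\chi v_k\to0$ in
$W^{1,p}$. The final circle is treated in the same way. Since the variables
were arbitrary, the continuity is uniform. \qed

\end{document}
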